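\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{N}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{core}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
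\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Kolyvagin's conjecture and the density of nonzero derived Heegner classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kolyvagin's conjecture predicts that at least one of the classes $c(m)$ derived from Heegner points is nonzero. We determine how many of them are nonzero when the conductors $m$ are ordered by size. For a newform of weight two and an odd prime, under mild conditions on the residual representation, one nonzero class forces more than $61\%$ of the classes of every sufficiently large level to be nonzero, and the proportion tends to $1$ with the level. This applies in the cases of the conjecture proved by Sweeting. When the Hecke eigenvalues generate the coefficient ring, as they do for elliptic curves, we find the exact density and the limiting distribution of the divisibility of $c(m)$. No form of the Riemann hypothesis is assumed.
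\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a newform of weight two, level $N$ and trivial character. Write $a_\ell$ for its Hecke eigenvalues, $\cO_f$ for the ring of integers of its coefficient field, and $A$ for an associated abelian variety with an action of $\cO_f$. Kolyvagin's description \cite{Ko} of Selmer groups of arbitrary rank rests on his conjecture that some class derived from Heegner points is nonzero. Building on work of W.~Zhang \cite{Zh}, Sweeting \cite{Sw} proved this in wide generality. Here we strengthen her theorem from an existence statement to a density statement.

Fix a prime $\wp$ of $\cO_f$ above $p$. Let $\cO$ be the completion, $\pi\in\cO_f$ a uniformizer, and $q=\#\cO/\pi$. Let $T$ be the $\wp$-adic Tate module of $A$, and put $T_k=T/\pi^k$. Let $K$ be an imaginary quadratic field with $\disc(K)<-4$ (a restriction also implicit in \cite[\S6.2]{Sw}). Write $\nu(n)$ for the number of primes dividing $n$. The following three hypotheses are in force throughout the paper.
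\begin{gather}
\tag{Heeg}\parbox{13cm}{$N=N^+N^-$, the primes dividing $N^+$ split in $K$, and $N^-$ is a squarefree product of an even number of inert primes.}\\
\tag{odd}\parbox{13cm}{$p$ is odd and $K\neq\Q(\sqrt{-p})$.}\\
\tag{im}\parbox{13cm}{$T_1$ is absolutely irreducible, and some element of $G_\Q$ acts on it by a scalar other than $1$.}
\end{gather}
We allow $p$ to divide $N$ or $\disc(K)$. For $p\geq5$ the scalar in (im) exists automatically, because by Dickson's classification the projective image has no cyclic quotient of order $p-1$.

For $k\geq1$, let $\cP_k$ be the set of primes $\ell\nmid Np$ that are inert in $K$ and satisfy $\ell+1\equiv a_\ell\equiv0\pmod{\pi^k}$. Let $\cN_k$ be the set of squarefree products of primes in $\cP_k$, and put $\cN_k(X)=\cN_k\cap[1,X]$. The \textbf{density} of a subset $\mathcal S\subset\cN_k$ is the limit of $\#(\mathcal S\cap\cN_k(X))/\#\cN_k(X)$ as $X\to\infty$, and its lower density is the $\liminf$.

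For $m\in\cN_1$, Heegner points on the Shimura curve $X_{N^+,N^-}$ give the Kolyvagin class
$$c(m)\in H^1(K,T/I_m),\qquad I_m=(\ell+1,\,a_\ell:\ell\mid m)\subset\cO.$$
For $m\in\cN_k$, let $c_k(m)$ be its image in $H^1(K,T_k)$. With $\lg$ denoting length, set
$$\ind_k(m)=k-\lg(\cO\cdot c_k(m)),\qquad \mu=\inf\{\ind_k(m):k\geq1,\ m\in\cN_k,\ c_k(m)\neq0\}.$$
Kolyvagin's conjecture is the assertion $\mu<\infty$. By definition, every $c_k(m)$ vanishes when $k\leq\mu$. Sweeting's theorem \cite[Theorem A]{Sw} states that $\mu<\infty$ if $f$ is non-CM, $p\nmid N\disc(K)$, and the following conditions hold:
\begin{itemize}
\item For $p=3$, the representation $T_1$ is not induced from $\Q(\sqrt{-3})$.
\item Unless $p$ splits in $K$ and $a_p\in\cO^\times$, some prime divides $N$ exactly once.
\item For $a_p\notin\cO^\times$, either $A$ has non-split toric reduction at such a prime, or the Galois image on $T$ contains a conjugate of $SL_2(\Z_p)$.
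\end{itemize}

\begin{theo}\label{A}
Suppose that $\mu<\infty$, for example under the conditions just listed. Then for every $k>\mu$, the set of $m\in\cN_k$ with $c_k(m)\neq0$ has lower density at least
$$\delta(p)=\Big(1-\frac1p\Big)\prod_{j\geq2}\big(1-p^{1-2j}\big)^2>0.61.$$
Moreover, this lower density tends to $1$ as $k\to\infty$.
\end{theo}

The range of $k$ is best possible. So is the constant $\delta(p)$, as the next theorem shows. It uses one further condition:
\begin{equation}
\tag{gen}\text{the $a_\ell$ with $\ell\nmid Np$ generate $\cO$ as a $\Z_p$-algebra.}
\end{equation}
This is automatic for elliptic curves, and for any $f$ it holds at all but finitely many $\wp$. Define $\gamma_j(t)$ and $\delta_i$ by
\begin{equation}\label{series}
\gamma_j(t)=\frac{1-q^{1-2j}}{1-q^{1-2j}t},\qquad \sum_{i\geq0}\delta_it^i=\gamma_1(t)\prod_{j\geq2}\gamma_j(t)^2.
\end{equation}
The $\delta_i$ are positive and sum to $1$, and $\delta_0=\delta(p)$ when $q=p$.

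\begin{theo}\label{B}
Suppose that $\mu<\infty$ and that \textup{(gen)} holds. For each $k>\mu$ there is a constant $c>0$ such that, for $0\leq i<k-\mu$,
$$\frac{\#\{m\in\cN_k(X):\ind_k(m)=\mu+i\}}{\#\cN_k(X)}=\delta_i+O\big((\log X)^{-c}\big).$$
In particular, the set of $m\in\cN_k$ with $c_k(m)\neq0$ has density $\delta_0+\dots+\delta_{k-\mu-1}$. If $\cP_{k+1}\neq\cP_k$, the set of $m\in\cN_k$ with $c(m)\neq0$ has the same density.
\end{theo}

Thus the distribution depends only on $q$ and $\mu$, and not on the rank of $A$. Where $\mu$ is known, it becomes completely explicit.

\begin{core}\label{C}
Let $E/\Q$ be an elliptic curve of conductor $N$, and let $p\geq5$ be a good ordinary prime with surjective mod $p$ representation. Suppose that $\disc(K)$ is odd, that every prime dividing $Np$ splits in $K$, and that the parametrization $X_0(N)\to E$ has Manin constant prime to $p$. Let $t$ be the $p$-adic valuation of the product of the Tamagawa numbers of $E/\Q$.
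\begin{enumerate}
\item The set of $m\in\cN_k$ with $c(m)\neq0$ has density $\sum_{i<k-t}\delta_i$. In particular, the proportion of all $m\in\cN_1$ with $c(m)\neq0$ is $\delta(p)$ if $t=0$, and is $0$ otherwise.
\item Suppose that $t=0$ and that $p$ does not divide the class number of $K$. Then, for a set of $m\in\cN_1$ of density $\delta(p)$, every ring class character $\chi$ of order $p$ and conductor $m$ satisfies $L'(E/K,\chi,1)\neq0$.
\end{enumerate}
\end{core}

For example, $\delta(5)=0.7867\ldots$

Finally, we fix the number of prime factors of $m$. Let $r^\pm$ be the $\cO$-ranks of the eigenspaces of complex conjugation on $\Sel(K,T)$. Under Sweeting's conditions, the least value of $\nu(m)$ with $c(m)\neq0$ is $\max\{r^+,r^-\}-1$ \cite[Corollary B]{Sw}. Nonvanishing is typical from this value onwards.

\begin{theo}\label{D}
Suppose that $\mu<\infty$, and let $r$ be a positive integer with $r\geq\max\{r^+,r^-\}-1$. Then
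$$\lim_{k\to\infty}\ \liminf_{X\to\infty}\ \frac{\#\{m\in\cN_k(X):\nu(m)=r,\ c_k(m)\neq0\}}{\#\{m\in\cN_k(X):\nu(m)=r\}}=1.$$
In particular, the $m$ with $c(m)\neq0$ make up a positive proportion of all squarefree integers with $r$ prime factors.
\end{theo}

\subsection{Comparison to previous results}
Since \cite{Zh,Sw}, Kolyvagin's conjecture has been proved at many split ordinary primes, including Eisenstein ones, by Burungale, Castella, Grossi and Skinner \cite{BCGS}. Using \cite{BCS}, they also computed $\mu$ in the situation of Corollary \ref{C}; see also Castella--Sano \cite{CS}. For non-ordinary primes see Kim \cite{Ki} and Lei--Zhao \cite{LZ}, and for $p=2$ see Sun \cite{Su}. The related converse theorem for elliptic curves has been announced at every prime \cite{OA}.

These works establish that nonzero classes exist, or find their least divisibility. Starting from one nonzero class $c_k(m_0)$, the usual Chebotarev argument produces $\gg X/\log X$ nonzero classes $c_k(m_0\ell)$ with $m_0\ell\leq X$. That is a subset of $\cN_k$ of density zero. To our knowledge, positive density was not known for any triple $(f,\wp,K)$.

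The finiteness of $\mu$ is an input here, and we prove no new case of it. We do not treat $p=2$, reducible $T_1$, or the definite setting of \cite{Sw}. Without (gen) we prove only lower bounds for the density.

Our methods have two sources. The index computation in \S\ref{classes} adapts the theory of core vertices and stub modules of Mazur--Rubin \cite[Chapter 4]{MR}, developed for Heegner points by Howard \cite{Ho} and Zanarella \cite{Za}. The statistical part follows the study of Selmer groups in twist families. The random matrix and Markov models appear in \cite{SD,KMR,BKLPR}. The use of bilinear character sums to reach the natural ordering is due to Heath-Brown \cite{HB} and Kane \cite{Ka}, and for general Galois modules to Smith \cite{Sm}. Corollary \ref{C}(2) uses Darmon's view of derived classes as leading coefficients \cite{Da}; compare Kriz--Nordentoft \cite{KN} for Dirichlet twists.

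\subsection{Overview of the proofs}
The class $c_k(m)$ lies in a Selmer group with transverse conditions at the primes dividing $m$. Each of the two eigenspaces of this group is the kernel of an alternating matrix, whose entries $a^\pm(\ell,\ell')$ depend only on a pair of primes. We show that
$$\ind_k(m)\leq\min\{k,\mu+e(m)\},$$
with equality under (gen). Here $e(m)$ is essentially the sum of the valuations of the Pfaffians of the two matrices. It is important that this holds for every $m\in\cN_k$, since conductors satisfying strictly deeper congruences have density zero.

For fixed $\ell$, the entry $a^\pm(\ell,\ell')$ is the value at a prime above $\ell'$ of a ray class character ramified at $\ell$. A bilinear estimate then shows that the entries indexed by two large primes are jointly equidistributed. We do not attempt to control the entries that involve small primes. Instead we show that the corresponding rows are almost always independent modulo $\pi$. A Schur complement removes these rows, and its only effect is to translate the equidistributed block.

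\subsection*{Structure of the paper}
The matrices are constructed in \S\ref{selmer} and related to the Kolyvagin classes in \S\ref{classes}. The probabilistic lemmas are in \S\ref{random} and the analytic estimates in \S\ref{analytic}. The main results are deduced in \S\ref{proofs}.

\section{Kolyvagin primes and Selmer groups}\label{selmer}

\subsection{The Galois image}
Fix $k\geq1$, and put $R=\cO/\pi^k$ and $L=K(T_k)$. Let $\cO'\subset\cO$ be the $\Z_p$-algebra generated by the $a_\ell$ with $\ell\nmid Np$, and let $R'$ be its image in $R$. Put $T^+=T$ and $T^-=T\otimes\chi_K$, where $\chi_K$ is the quadratic character of $K$. For each sign $\ep$, restriction identifies $H^1(\Q,T_k^\ep)$ with the $\ep$-eigenspace of $H^1(K,T_k)$.

\begin{lemma}\label{image}
\begin{enumerate}
\item In a suitable basis of $T$, the image of $\Z_p[G_\Q]$ in $\End(T^+)\times\End(T^-)$ is $M_2(\cO')\times M_2(\cO')$.
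\item The restriction map $H^1(\Q,T_k^\ep)\to\Hom(G_L,T_k^\ep)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
A residually absolutely irreducible representation can be defined over its ring of traces when the residue field is finite \cite[Th\'eor\`eme 2]{Ca}. So we may assume that $G_\Q$ acts through $GL_2(\cO')$. The image of $\Z_p[G_\Q]$ in $\End(T)$ contains each scalar $\operatorname{tr}(g)=g+\det(g)g^{-1}$, so it is an $\cO'$-algebra. By Burnside's theorem and Nakayama's lemma it equals $M_2(\cO')$. By (Heeg) and (odd), $K$ is ramified at a prime not dividing $Np$. An inertia element at that prime acts on $T^+\times T^-$ as $(1,-1)$, and (1) follows.

The same element shows that $G_K$ and $G_\Q$ have the same image on $T$. Choose $g\in G_K$ acting on $T_1$ by a scalar other than $1$. For large $a$, the element $g^{q^a}$ acts on $T_k^\pm$ by a scalar $u$ with $u-1\in R^\times$. It is central in $\Gal(L/\Q)$, so $H^1(L/\Q,T_k^\ep)=0$. This gives (2).
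\end{proof}

We fix such a basis. The determinant gives perfect alternating pairings $T^\ep_k\times T^\ep_k\to R(1)$ defined over $R'$. These induce perfect symmetric $R$-valued Tate pairings on each $H^1(\Q_v,T_k^\ep)$.

\subsection{Local cohomology}
A prime $\ell\nmid Np\disc(K)$ lies in $\cP_k$ exactly when its Frobenius in $\Gal(L/\Q)$ is nontrivial on $K$ and has trace $0$ and determinant $-1$ on $T_k$. Such elements are involutions, and they include complex conjugation. Thus $\cP_k$ has a density $\alpha>0$ among all primes.

Choose a representative $\tau$ of each conjugacy class of such elements, and let $F_\tau\subset L$ be its fixed field. We say that $\ell\in\cP_k$ has \textbf{type} $\tau$ if some prime of $L$ above $\ell$ has Frobenius $\tau$. We choose one such prime, and write $\fl$ for the prime of $F_\tau$ below it. Then $\fl$ has degree one and is inert in $L$.

Choose also surjective $\tau$-invariant linear forms $\phi_\tau^\ep:T_k^\ep\to R$ defined over $R'$. Each $z\in H^1(\Q,T_k^\ep)$ then gives a homomorphism
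$$\psi_{\tau,z}=\phi^\ep_\tau\circ z|_{G_{F_\tau}}:G_{F_\tau}\to R.$$

For $\ell\in\cP_k$, the group $G_{K_\ell}$ acts trivially on $T_k$. Hence $H^1(K_\ell,T_k)$ is the direct sum of the unramified homomorphisms and the \textbf{transverse} ones. The latter are those that factor through the completion of the ring class field $K[\ell]$. Taking eigenspaces gives
$$H^1(\Q_\ell,T_k^\ep)=H^1_{\mathrm{unr}}\oplus H^1_{\mathrm{tr}}.$$
Both summands are free of rank one over $R$. Both are isotropic, since the cup square of a character of odd order vanishes.

Let $\loc_\ell$ be the coordinate on $H^1_{\mathrm{unr}}$ obtained by evaluating at the chosen Frobenius and applying $\phi^\ep_\tau$. Let $\partial_\ell$ be the dual coordinate on $H^1_{\mathrm{tr}}$. Then
\begin{equation}\label{pairing}
\langle z,z'\rangle_\ell=\loc_\ell z\cdot\partial_\ell z'+\partial_\ell z\cdot\loc_\ell z'.
\end{equation}
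All of this structure is defined over $R'$. If a global class $z$ is unramified at $\ell$, then
\begin{equation}\label{hecke}
\loc_\ell z=\psi_{\tau,z}(\mathrm{Frob}_\fl).
\end{equation}

\begin{lemma}\label{cheb}
Let $V^\ep\subset H^1(\Q,T_k^\ep)$ be finite submodules, and fix a type $\tau$. There are $R'$-submodules $\Phi^\ep\subset\Hom_R(V^\ep,R)$, separating the points of $V^\ep$, with the following property. As $\ell$ varies over the primes of type $\tau$, the pair $(\loc_\ell|_{V^+},\loc_\ell|_{V^-})$, taken up to $R^\times\times R^\times$, is distributed like a uniform element of $\Phi^+\times\Phi^-$. Under \textup{(gen)} we have $\Phi^\ep=\Hom_R(V^\ep,R)$.
\end{lemma}
\begin{proof}
The image of the evaluation map $G_L\to\prod_\ep\Hom_R(V^\ep,T_k^\ep)$ is a $G_\Q$-stable subgroup. By Lemma \ref{image}(1) it is a product of two $M_2(R')$-modules. Composing with the $\phi_\tau^\ep$ gives a product $\Phi^+\times\Phi^-$ of $R'$-modules. If $0\neq z\in V^\ep$, then by Lemma \ref{image} the $R$-span of $z(G_L)$ is $\pi^jT_k^\ep$ for some $j<k$. This is not killed by $\phi_\tau^\ep$, so $\Phi^\ep$ separates points. When $R'=R$, duality for finite $R$-modules shows that $\Phi^\ep$ is the whole dual.

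The maps $\psi_{\tau,z}$ define a homomorphism from $G_{F_\tau}$ to the $p$-group $\prod_\ep\Hom_R(V^\ep,R)$. Since $[L:F_\tau]=2$, it maps the complement of $G_L$ uniformly onto $\Phi^+\times\Phi^-$. Now apply \eqref{hecke} and the Chebotarev theorem over $F_\tau$. Every prime of type $\tau$ lies below the same number of degree one primes of $F_\tau$ inert in $L$, and changing the choice of $\fl$ changes $\loc_\ell$ by a unit.
\end{proof}

A group is never the union of two proper subgroups. So, given at most two nonzero classes of each sign, there are infinitely many $\ell\in\cP_k$ such that $\loc_\ell$ kills none of them.

\subsection{Transverse Selmer groups}
For $m\in\cN_k$, let $\Sel^\ep(m)=\Sel_k^\ep(m)\subset H^1(\Q,T_k^\ep)$ be the Selmer group with the transverse condition at the primes dividing $m$ and the Kummer condition at all other primes. These local conditions are self-dual and cartesian. As $T_1$ has no invariants, it follows that
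\begin{equation}\label{cartesian}
\Sel_j^\ep(m)\simeq\Sel_k^\ep(m)[\pi^j]\qquad(j\leq k);
\end{equation}
see \cite[Lemma 3.5.4]{MR}. We call $\Sel^\ep(m)[\pi]$ the \textbf{socle} and write $\rho^\ep(m)$ for its dimension, which does not depend on $k$.

\begin{lemma}\label{duality}
Let $m\ell\in\cN_k$. If $\loc_\ell\Sel^\ep(m)=\pi^aR$ with $0\leq a\leq k$, then
$$\partial_\ell\Sel^\ep(m\ell)=\pi^{k-a}R,\qquad \lg\Sel^\ep(m\ell)=\lg\Sel^\ep(m)+2a-k.$$
If $\loc_\ell$ is nonzero on the socle of $\Sel^\ep(m)$, then the socle of $\Sel^\ep(m\ell)$ is a hyperplane in that socle. Otherwise $\rho^\ep(m\ell)=\rho^\ep(m)+1$.
\end{lemma}
\begin{proof}
Drop the local condition at $\ell$, and let $\Lambda\subset R^2$ be the image of the resulting Selmer group under $(\loc_\ell,\partial_\ell)$. By Poitou--Tate duality, $\Lambda$ is its own annihilator, so it has length $k$. Let its two projections be $\pi^{a'}R$ and $\pi^{b'}R$, with $a',b'\leq k$. Some single element of $\Lambda$ generates both projections. This element is isotropic, so $a'+b'\geq k$ by \eqref{pairing}. Comparing lengths gives $\Lambda=\pi^{a'}R\oplus\pi^{k-a'}R$, and so $a'=a$. The length formula follows, because $\loc_\ell$ on $\Sel^\ep(m)$ and $\partial_\ell$ on $\Sel^\ep(m\ell)$ have the same kernel. The last assertions are the case $k=1$.
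\end{proof}

\subsection{Two alternating matrices}
By Lemmas \ref{cheb} and \ref{duality}, we may fix $d^+,d^-\in\cN_k$ with $\Sel^\ep(d^\ep)=0$. Let $S^\ep(m)$ be the set of primes dividing exactly one of $m$ and $d^\ep$. For the sign $\ep$ and $\ell\in\cP_k$, put
$$(s_\ell,t_\ell)=\begin{cases}(\loc_\ell,\partial_\ell),&\ell\nmid d^\ep,\\(\partial_\ell,\loc_\ell),&\ell\mid d^\ep.\end{cases}$$
Consider the module of classes in $H^1(\Q,T_k^\ep)$ that satisfy the Kummer condition outside $\cP_k$. The map $(t_\ell)_\ell$ from this module to $\bigoplus_{\ell\in\cP_k}R$ has kernel $\Sel^\ep(d^\ep)=0$. It is surjective by Lemma \ref{duality}, applied to $d^\ep$ and its neighbour $d^\ep\ell$ or $d^\ep/\ell$. Let $(z^\ep_\ell)$ be the basis dual to $(t_\ell)$, and define
$$a^\ep(\ell,\ell')=s_{\ell'}(z_\ell^\ep),\qquad M^\ep(m)=\big(a^\ep(\ell,\ell')\big)_{\ell,\ell'\in S^\ep(m)}.$$

\begin{prop}\label{matrix}
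The matrix $M^\ep(m)$ is alternating, and $(b_\ell)\mapsto\sum b_\ell z_\ell^\ep$ identifies its kernel with $\Sel^\ep(m)$.
\end{prop}
\begin{proof}
The local pairings of $z_\ell^\ep$ and $z_{\ell'}^\ep$ sum to zero. By \eqref{pairing}, this says $a^\ep(\ell,\ell')+a^\ep(\ell',\ell)=0$. The group $\Sel^\ep(m)$ is cut out by the conditions $t_\ell=0$ for $\ell\notin S^\ep(m)$ and $s_\ell=0$ for $\ell\in S^\ep(m)$.
\end{proof}

The normal form of an alternating matrix now gives
\begin{equation}\label{structure}
\Sel^\ep(m)\simeq R^\iota\oplus Q\oplus Q,\qquad\iota\in\{0,1\},\qquad\iota\equiv\rho^\ep(m)\equiv\#S^\ep(m)\pmod2.
\end{equation}
We put $e^\ep(m)=\lg Q$ and $e(m)=e^+(m)+e^-(m)$.

\section{Kolyvagin classes}\label{classes}

\subsection{The construction}
Fix a Hecke-equivariant surjection from the Jacobian of $X_{N^+,N^-}$ to $A$, and a prime $\ell_0\nmid Np$ with $a_{\ell_0}-\ell_0-1\in\cO^\times$. Let $x_m$ be the usual CM point of conductor $m$. Let $y_m\in A(K[m])$ be the image of the divisor $(T_{\ell_0}-\ell_0-1)x_m$, where $T_{\ell_0}$ denotes the Hecke correspondence. The trace of $y_{m\ell}$ to $K[m]$ is $a_\ell y_m$. Choose generators $\sigma_\ell$ of the cyclic groups $\Gal(K[\ell]/K[1])$, and put
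$$P_m=\sum_h h\prod_{\ell\mid m}\Big(\sum_{i=0}^{\ell}i\sigma_\ell^i\Big)y_m,$$
where $h$ runs over lifts of the elements of $\Gal(K[1]/K)$. By (im), $A(K[m])$ has no $\wp$-torsion. The class $c_k(m)$ is the unique class whose restriction to $K[m]$ is the Kummer image of $P_m$.

\begin{prop}\label{KS}
There are signs $\ep(m)=\ep(1)(-1)^{\nu(m)}$ such that $c_k(m)\in\Sel^{\ep(m)}(m)$ for all $m\in\cN_k$. For $m\ell\in\cN_k$, the elements $\loc_\ell c_k(m)$ and $\partial_\ell c_k(m\ell)$ generate the same ideal of $R$.
\end{prop}
\begin{proof}
The assertion about eigenspaces and the relation at $\ell$ are due to Kolyvagin. See \cite[Proposition 5.4]{Gr} and \cite[Proposition 4.4]{Mc}, and \cite[\S6.2]{Sw} for Shimura curves. We recall the argument of \cite[\S6]{Gr} for the local conditions, because we need them exactly at level $k$.

At a prime of $K[m]$ above $\ell\mid m$, the element $\sigma_\ell$ acts trivially on the residue field. So the reduction of $P_m$ is divisible by $\ell(\ell+1)/2$, and $c_k(m)$ is transverse at $\ell$.

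Localize all groups of points at $\wp$, and let $Y$ be the module generated by the conjugates of the $y_d$ with $d\mid m$. The trace relation gives $(g-1)P_m\in\pi^kY$ for $g\in\Gal(K[m]/K)$. The image of $c_k(m)$ in $H^1(K,A)$ is represented by the $Y$-valued cocycle $g\mapsto-\pi^{-k}(g-1)P_m$. Let $v\nmid m$ be a prime of $K$; it is unramified in $K[m]$. If $v\mid N^-$, it splits completely and the cocycle is locally trivial. Otherwise, by Lang's theorem, it suffices to show that $Y$ lies in the identity component of the N\'eron model at the primes above $v$.

This is clear for $v\nmid N$. For $v\mid N^+$ we argue as in \cite[III.3]{GZ}. The point $x_d$ has ordinary reduction, and its level subgroup at $v$ is either multiplicative or \'etale. Each of these two conditions defines a smooth, geometrically irreducible locus in the special fibre, and the correspondence $T_{\ell_0}$ preserves it. So $(T_{\ell_0}-\ell_0-1)x_d$ has degree zero on every component of a regular model. It therefore lies in the identity component of the N\'eron model of the Jacobian, and $y_d$ lies in that of $A$.
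\end{proof}

\subsection{The index of a Kolyvagin class}

\begin{prop}\label{index}
Suppose that $\mu<\infty$, and let $m\in\cN_k$.
\begin{enumerate}
\item $\rho^{\ep(m)}(m)$ is odd and $\rho^{-\ep(m)}(m)$ is even.
\item $\ind_k(m)\leq\mu+e(m)$.
\item Under \textup{(gen)}, the class $c_k(m)$ generates $\pi^{\mu+e(m)}\Sel^{\ep(m)}(m)$, and $\ind_k(m)=\min\{k,\mu+e(m)\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Call $m$ a \textbf{core vertex} if $\rho^{\ep(m)}(m)=1$ and $\rho^{-\ep(m)}(m)=0$. In that case $\Sel^{\ep(m)}(m)\simeq R$ by \eqref{structure}. Put $\rho(m)=\max_\ep\rho^\ep(m)$. Call a prime $\ell\nmid m$ in $\cP_k$ \textbf{lowering} if $\loc_\ell$ is nonzero on the socle of each nonzero $\Sel^\ep(m)$. Then $\rho^\ep(m\ell)=|\rho^\ep(m)-1|$ for both signs, so $\rho(m\ell)=\rho(m)-1$ whenever $\rho(m)\geq2$.

\smallskip\noindent\textit{Step 1: if $c_k(m)\neq0$, some core vertex $m'\in\cN_k$ has $\ind_k(m')\leq\ind_k(m)$.}
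By Lemma \ref{cheb}, there is a lowering prime $\ell$ with $\loc_\ell$ injective on $Rc_k(m)$. Proposition \ref{KS} gives $\ind_k(m\ell)\leq\ind_k(m)$. Iterating, we may assume $\rho(m)=1$, and then $\rho^{\ep(m)}(m)=1$. If also $\rho^{-\ep(m)}(m)=1$, one more step would give a nonzero class in a zero group. So $m$ is a core vertex.

Since $\mu<\infty$, this proves (1) for one element of $\cN_1$. Adding or removing a prime changes $\ep(m)$ and both parities, so (1) holds in general. In particular, $m$ is a core vertex exactly when $\rho(m)=1$, and every $\cN_k$ contains core vertices.

\smallskip\noindent\textit{Step 2: every core vertex in $\cN_k$ has index $\min\{k,\mu\}$.}
If $n$ and $n\ell$ are both core vertices, then $\loc_\ell$ is injective on $\Sel^{\ep(n)}(n)$ and $\partial_\ell$ is injective on $\Sel^{\ep(n\ell)}(n\ell)$. So $n$ and $n\ell$ have the same index.

We compare two distinct core vertices $m,m'$ by induction on the number of primes dividing exactly one of them. We may assume that some $\ell\mid m$ does not divide $m'$. If $m/\ell$ is a core vertex, the inductive hypothesis applies. Otherwise put $\ep=\ep(m)$. By Lemma \ref{duality}, we have $\rho^\ep(m/\ell)=2$ and $\rho^{-\ep}(m/\ell)=1$, and the socle of $\Sel^\ep(m)$ lies in that of $\Sel^\ep(m/\ell)$. Choose $\ell'\nmid mm'$ with $\loc_{\ell'}$ nonzero on the socles of
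$$\Sel^\ep(m),\qquad\Sel^{-\ep}(m/\ell),\qquad\Sel^{\ep(m')}(m').$$
This imposes at most two conditions of each sign. Then $m\ell'$, $m\ell'/\ell$ and $m'\ell'$ are core vertices, and the inductive hypothesis applies to the last two.

So the core vertices in $\cN_k$ have a common index $\mu_k$. By Step 1, it is the minimum of $\ind_k$. By \eqref{cartesian}, we have $\ind_k(m)=\min\{k,\ind_{k'}(m)\}$ for $k\leq k'$ and $m\in\cN_{k'}$. Hence $\mu_k=\min\{k,\mu_{k'}\}$, and therefore $\mu_k=\min\{k,\mu\}$.

\smallskip\noindent\textit{Step 3: proof of \textup{(2)} and \textup{(3)}.}
We use induction on $\rho(m)$. The case $\rho(m)=1$ is Step 2. Let $\rho(m)\geq2$, put $\ep=\ep(m)$, and let $\ell$ be a lowering prime. Write $\loc_\ell\Sel^\ep(m)=\pi^aR$ and $b=\lg\loc_\ell\Sel^{-\ep}(m)$. By (1) and Lemma \ref{duality},
\begin{equation}\label{step}
e(m\ell)=e(m)+a-b,\qquad\partial_\ell\Sel^{-\ep}(m\ell)=\pi^bR.
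\end{equation}

For (2), choose $\ell$ with $\loc_\ell$ injective on a cyclic submodule of maximal length in each of $\Sel^\pm(m)$. Then $\ell$ is lowering, $a=0$, and $\pi^b$ kills $\Sel^{-\ep}(m)$. The latter group contains the kernel of $\partial_\ell$ on $\Sel^{-\ep}(m\ell)$. By Proposition \ref{KS},
$$\ind_k(m)\leq\ind_k(m\ell)+b\leq\mu+e(m\ell)+b=\mu+e(m).$$

For (3), put $j=\mu+e(m)$, and let $\varphi:\Sel^\ep(m)\to R$ be any linear form that is nonzero on the socle. By (gen) and Lemma \ref{cheb}, it is a unit multiple of $\loc_\ell$ for some lowering prime $\ell$. The inductive hypothesis and \eqref{step} give
\begin{equation}\label{forms}
\varphi(c_k(m))R=\pi^{\mu+e(m\ell)+b}R=\pi^j\varphi(\Sel^\ep(m)).
\end{equation}
Write $\Sel^\ep(m)=R\oplus Q^2$ and $c_k(m)=(x,y)$, and note that $\pi^jQ=0$. Suppose $y\neq0$. Since $R$ is self-injective, we may take $\varphi$ to vanish on the summand $R$ and to be injective on $Ry$. This contradicts \eqref{forms}, so $y=0$. Taking $\varphi$ to be the first projection now gives $xR=\pi^jR$.
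\end{proof}

\section{Random alternating matrices}\label{random}

For a matrix $B$, let $B[S]$ denote the principal submatrix on a set $S$ of indices. Let $B\in\Alt_n(\cO)$ be an alternating matrix. If $n$ is even, let $\val B$ be the $\pi$-adic valuation of its Pfaffian. If $n$ is odd, let $\val B$ be the least valuation of a principal Pfaffian of size $n-1$. This number is invariant under change of basis. The normal form shows that
\begin{equation}\label{lift}
\min\{k,e^\ep(m)\}=\min\{k,\val B\}\quad\text{for every alternating lift $B$ of $M^\ep(m)$.}
\end{equation}

\begin{lemma}\label{schur}
Let $B$ be an alternating matrix over $\cO$ indexed by $S\sqcup U$, whose rows indexed by $S$ are independent modulo $\pi$. There is a subset $J\subset U$ with $\#J\leq\#S$, depending only on these rows, such that $B[S\cup J]$ is invertible. Moreover
$$\val B=\val\big(B[U\setminus J]+C\big),$$
where $C$ is an alternating matrix depending only on the rows indexed by $S\cup J$.
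\end{lemma}
\begin{proof}
Work modulo $\pi$, and let $W$ be the kernel of $B[S]$. By hypothesis, the map $w\mapsto w^tB_{S,U}$ is injective on $W$. Choose $J$ so that $w\mapsto w^tB_{S,J}$ maps $W$ bijectively onto $(\cO/\pi)^J$. Let $(x,y)$ lie in the kernel of $B[S\cup J]$. Pairing the equation $B[S]x+B_{S,J}y=0$ with $W$ gives $y=0$. Then $x\in W$ and $x^tB_{S,J}=0$, so $x=0$. The last assertion follows by taking the Schur complement of $B[S\cup J]$.
\end{proof}

A \textbf{shifted matrix} of size $n$ is a random matrix $B_0+B'$, where $B_0\in\Alt_n(\cO)$ is fixed and $B'$ is Haar distributed in $\Alt_n(\cO')$. Put $e_0=\ord_\pi p$.

\begin{lemma}\label{prob}
\begin{enumerate}
\item Under \textup{(gen)}, a shifted matrix $B$ has $\mathbb E(t^{\val B})=\prod_{j=1}^n\gamma_j(t)$ if its size is $2n$, and $\mathbb E(t^{\val B})=\prod_{j=2}^n\gamma_j(t)$ if its size is $2n-1$.
\item In general, $\mathbb P(\val B=0)$ is at least $\prod_{j\geq1}(1-p^{1-2j})$ for a shifted matrix of even size, and at least $\prod_{j\geq2}(1-p^{1-2j})$ for one of odd size.
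\item Let $B$ be alternating and indexed by $S\sqcup U$, with $\#S$ even. Suppose that $B[U]$ is a shifted matrix and that all other entries are fixed. Then for $i\geq1$ we have $\val B\leq\val B[S]+ie_0\#U$ with probability at least $1-p^{-i}\#U$.
\item $\mathbb P(\val B\geq j)\to0$ as $j\to\infty$, uniformly over all shifted matrices $B$ of all sizes.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Igusa's integral for the Pfaffian; we recall the proof. Under (gen), $B$ is Haar distributed. In size $2n$, the first row is divisible by $\pi^i$ with probability $q^{-(2n-1)i}$, so its valuation has generating function $\gamma_n$. A change of basis depending only on this row puts it in the form $(0,\pi^i,0,\dots,0)$. The Pfaffian is then $\pi^i$ times that of an independent Haar matrix of size $2n-2$, and we use induction. In size $2n-1$, border $B$ by a Haar row. Expanding the Pfaffian along this row shows that $\val B$ increases by an independent variable with generating function $\gamma_1$.

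For the remaining parts we condition on the class of $B'$ modulo $\Alt_n(\Z_p)$. Thus we may assume that $B'$ is Haar distributed in $\Alt_n(\Z_p)$.

(2) We have $\val B=0$ exactly when $B$ has corank at most one modulo $\pi$. Reveal the leading principal blocks one at a time. If the current corank is $\rho$, the next is $\rho+1$ when the new column is orthogonal to the kernel, and $\rho-1$ otherwise. The entries of the new column are independent, and each takes any given value modulo $\pi$ with probability at most $1/p$. So the upward step has probability at most $p^{-\rho}$. For a Haar matrix over $\Z_p$ it has probability exactly $p^{-\rho}$. The two walks always have the same parity, so they can be coupled with the first never above the second. Now apply (1) with $\cO=\Z_p$.

(3) Adjoin the indices of $U$ two at a time. At each stage the new Pfaffian is $\pm xP+P'$, where $P$ is the previous Pfaffian and $x$ is Haar distributed in $\Z_p$, independently of $(P,P')$. If $P\neq0$, the $x$ for which this is divisible by $p^iP$ lie in at most one class modulo $p^i$. If a single index is left over at the end, adjoining it does not increase $\val$.

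(4) For sizes at most a fixed $h$, this follows from (3) with $S=\emptyset$. For size $n>h$, let $S$ consist of the first $n-h$ indices, and let $W$ be the kernel of $B[S]$ modulo $\pi$. Any alternating matrix has corank at most $2\val+1$ modulo $\pi$. So, by (1) and the coupling in (2), $\dim W$ is bounded in probability, uniformly in $B$, $n$ and $h$. Each of the last $h$ columns is orthogonal to a given nonzero vector of $W$ with conditional probability at most $1/p$. Hence the rows indexed by $S$ are independent modulo $\pi$ with probability tending to $1$ as $h\to\infty$, uniformly in $B$ and $n$. In that event, apply Lemma \ref{schur} and condition on the rows indexed by $S\cup J$. This replaces $B$ by a shifted matrix of size at most $h$.
\end{proof}

\section{Equidistribution}\label{analytic}

In this section, implied constants may depend on $f$, $\wp$, $K$ and $k$.

\subsection{Analytic inputs}
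We use four classical estimates. In the last two, $F$ is a fixed number field and $\Psi$ is a ray class character of $F$ modulo $\fm$.
\begin{enumerate}
\item[(A1)] We have $\#\cN_k(X)\asymp X(\log X)^{\alpha-1}$, by Wirsing's theorem \cite{Wi}. Given $r$ sets of primes with positive densities $\beta_1,\dots,\beta_r$, the number of tuples $(\ell_1,\dots,\ell_r)$ drawn from them with product at most $X$ is asymptotic to
$$\beta_1\cdots\beta_r\cdot rX(\log\log X)^{r-1}/\log X.$$
This is Landau's count of integers with $r$ prime factors, obtained by induction and partial summation.
\item[(A2)] If $g$ is multiplicative, supported on squarefree integers, and satisfies $0\leq g(\ell)\leq2$, then
$$\sum_{n\leq x}g(n)\ll\frac{x}{\log x}\exp\Big(\sum_{\ell\leq x}\frac{g(\ell)}\ell\Big)$$
with an absolute constant \cite[Theorem 2.14]{MV}.
\item[(A3)] There is $\kappa=\kappa(F)>0$ such that $\sum_{\Nm\fa\leq x}\Psi(\fa)\ll_F\Nm\fm\cdot x^{1-\kappa}$ for all nonprincipal $\Psi$ \cite{La}.
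\item[(A4)] If $\Psi^2$ is nonprincipal, then $\sum_{\Nm\fl\leq x}\Psi(\fl)/\Nm\fl\ll_F\log\log(16\Nm\fm)$, uniformly in $x$, where $\fl$ runs over prime ideals. Indeed, $L(s,\Psi)$ has no exceptional zero. So the prime number theorem \cite[Theorems 5.13 and 5.35]{IK} handles the range $\log\Nm\fl\geq(\log(16\Nm\fm))^3$, and the remaining primes are estimated trivially.
\end{enumerate}

\subsection{A bilinear estimate}
Write $a(\ell,\ell')=(a^+(\ell,\ell'),a^-(\ell,\ell'))\in R^2$. Let $\xi$ be a character of the additive group $R^2$ that is nontrivial on $(R')^2$.

\begin{lemma}\label{ramified}
Fix a type $\tau$. There are a modulus $\fm_0$ of $F_\tau$ and, for each $\ell\in\cP_k$ not dividing $d^+d^-$, a ray class character $\Psi_\ell$ modulo $\fm_0\ell$ with the following properties.
\begin{enumerate}
\item $\xi(a(\ell,\ell'))=\Psi_\ell(\fl')$ for every $\ell'\nmid\ell d^+d^-$ of type $\tau$.
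\item $\Psi_{\ell_1}\overline\Psi_{\ell_2}$ is nonprincipal whenever $\ell_1\neq\ell_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Psi_\ell=\xi\circ(\psi_{\tau,z_\ell^+},\psi_{\tau,z_\ell^-})$. This character has order dividing $p^k$. It is tame above $\ell$ and unramified outside $\ell Np\disc(K)d^+d^-$. So its conductor divides $\fm_0\ell$ for a fixed $\fm_0$ supported on $Np\disc(K)d^+d^-$. Part (1) is \eqref{hecke}.

For (2), it suffices to show that $\Psi_\ell$ is ramified at some prime above $\ell$. Let $\sigma\in G_L$ be an inertia element at $\ell$ that generates tame inertia. Since $\partial_\ell z^\ep_\ell=1$ and $\partial_\ell$ is defined over $R'$, the value $w^\ep=z_\ell^\ep(\sigma)$ is a primitive vector of $(R')^2\subset T_k^\ep$. For $g\in G_\Q$, the element $g\sigma g^{-1}$ lies in an inertia group of $F_\tau$ above $\ell$, and
$$\Psi_\ell(g\sigma g^{-1})=\xi\big(\phi_\tau^+(gw^+),\phi^-_\tau(gw^-)\big).$$
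By Lemma \ref{image}(1), the arguments of $\xi$ here generate the group $(R')^2$ as $g$ varies. So one of these values differs from $1$.
\end{proof}

\begin{prop}\label{bilinear}
There is $\theta>0$ such that, for all $\Delta\geq d^+d^-$, all $W\geq2$, and all complex numbers $u_\ell,w_\ell$ of modulus at most $1$,
$$\sum_{\substack{\ell\neq\ell'\in\cP_k\\ \ell,\ell'>\Delta,\ \ell\ell'\leq W}}u_\ell w_{\ell'}\,\xi(a(\ell,\ell'))\ll W\Delta^{-\theta}\log W.$$
\end{prop}
\begin{proof}
By antisymmetry it suffices to treat the terms with $\ell<\ell'$. We may also fix the type $\tau$ of $\ell'$. Put $n=[F_\tau:\Q]$, choose an integer $h\geq(2n+1)/\kappa$, and set $\theta=1/(2h)$. We first show that, for $\Delta\leq Y\leq Z$ and any coefficients $|b_{\fl'}|\leq1$ on the prime ideals of $F_\tau$,
\begin{equation}\label{box}
\sum_{Y<\ell\leq2Y}|U_\ell|\ll Y^{1-\theta}Z,\qquad\text{where }U_\ell=\sum_{\Nm\fl'\leq Z}b_{\fl'}\Psi_\ell(\fl').
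\end{equation}
We have $U_\ell^h=\sum_{\Nm\fa\leq Z^h}b'_\fa\Psi_\ell(\fa)$ with $|b'_\fa|\leq h!$. Write $|U_\ell|^h=\zeta_\ell U_\ell^h$ with $|\zeta_\ell|=1$, and apply Cauchy--Schwarz to the sum over $\fa$. Using (A3) and Lemma \ref{ramified}(2), we get
$$\Big(\sum_\ell|U_\ell|^h\Big)^2\ll Z^h\sum_{\ell_1,\ell_2}\Big|\sum_{\Nm\fa\leq Z^h}\Psi_{\ell_1}\overline\Psi_{\ell_2}(\fa)\Big|\ll Z^h\big(YZ^h+Y^{2+2n}Z^{h(1-\kappa)}\big)\ll YZ^{2h}.$$
H\"older's inequality now gives \eqref{box}.

Return to the original sum, and restrict $\ell$ to $(Y,2Y]$. Then $\ell'$ runs over the interval $(\ell,W/\ell]\subset[1,Z]$, where $Z=W/Y$, and we may assume $Y\leq Z$. On the integers, the indicator function of this interval is $\int_{-1/2}^{1/2}H_\ell(x)\mathrm e(x\ell')\,dx$, where $\mathrm e$ is the standard character of $\mathbb R/\Z$ and $|H_\ell(x)|\leq\min\{Z,1/|x|\}$. Applying \eqref{box} for each $x$ bounds this part of the sum by $O(WY^{-\theta}\log W)$. It remains to sum over $Y=2^j\Delta$.
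\end{proof}

\subsection{Large primes}
Let $X$ be large, and put
$$\lambda=\log\log X,\qquad\Delta=\exp(\lambda^3).$$
Call a prime \textbf{small} if it is at most $\Delta$, and \textbf{large} otherwise. We assume that $\Delta\geq d^+d^-$.

Let $m_0\in\cN_k$ be a product of small primes. Let $\Omega(m_0,n)$ be the set of ordered $n$-tuples of distinct large primes in $\cP_k$ with product at most $X/m_0$. Each tuple $(\ell_1,\dots,\ell_n)$ gives a pair of matrices $M^\pm(m_0\ell_1\cdots\ell_n)$, which we index by $S^\pm(m_0)\sqcup\{1,\dots,n\}$. Let $\mathcal M$ be the group of all pairs of alternating matrices over $R$ with these index sets. Let
$$\mathcal H=\Alt_n(R')\times\Alt_n(R')\subset\mathcal M$$
be the subgroup supported on the indices $1,\dots,n$. Let $\sigma$ be the image on $\mathcal M$ of the counting measure on $\Omega(m_0,n)$, and let $\overline\sigma$ be the average of its translates by $\mathcal H$.

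\begin{cor}\label{invariance}
If $\nu(m_0)+n\leq10\lambda$, then $\|\sigma-\overline\sigma\|_1\ll\Delta^{-\theta/2}X/m_0$.
\end{cor}
\begin{proof}
By Fourier inversion, $\|\sigma-\overline\sigma\|_1\leq\#\mathcal M\cdot\max_\Xi|\widehat\sigma(\Xi)|$, where $\Xi$ runs over the characters of $\mathcal M$ that are nontrivial on $\mathcal H$. For such a $\Xi$ there are indices $i<j$ in $\{1,\dots,n\}$ whose component $\xi$ is nontrivial on $(R')^2$. Fix all the primes other than $\ell_i$ and $\ell_j$. Every entry outside the positions $(i,j)$ and $(j,i)$ depends on at most one of these two primes. So the sum over $\ell_i,\ell_j$ has the form treated in Proposition \ref{bilinear}. Summing over the other primes gives
$$\widehat\sigma(\Xi)\ll\frac{X}{m_0}\,\Delta^{-\theta}\log X\,\Big(\sum_{\ell\leq X}\frac1\ell\Big)^{n-2}.$$
The last two factors and $\#\mathcal M$ are all at most $\exp(O(\lambda^2))$.
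\end{proof}

\subsection{Small primes}
Write each $m\in\cN_k(X)$ as $m=m_0\ell_1\cdots\ell_n$, where $m_0$ is the product of its small prime factors. Call $m$ \textbf{typical} if:
\begin{enumerate}
\item[(i)] $\nu(m_0)+n\leq10\lambda$;
\item[(ii)] $n-\nu(m_0)\geq\alpha\lambda/2$;
\item[(iii)] for each sign $\ep$, the rows of $M^\ep(m)$ indexed by $S^\ep(m_0)$ are independent modulo $\pi$.
\end{enumerate}

\begin{lemma}\label{typical}
For some $c>0$, the proportion of $m\in\cN_k(X)$ that are not typical is $O((\log X)^{-c})$.
\end{lemma}
\begin{proof}
We compare each exceptional set with the count in (A1). Applying (A2) to $2^{\nu(m)}$ shows that (i) fails for $O(X(\log X)^{1-10\log2})$ values of $m$. Applying it to the function $2^{\nu(m_0)-n}$ on $\cN_k$ shows that (ii) fails for
$$O\big(X(\log X)^{\alpha(1+\log2)/2-1}\lambda^6\big)$$
values of $m$. Both bounds are acceptable.

Suppose that (i) holds and (iii) fails. By Proposition \ref{matrix}, a dependence among the rows gives a nonzero class $z$ in the socle of some $\Sel^\ep(m_0)$ with $\loc_{\ell_i}z=0$ for all $i$. We claim that, uniformly in $m_0$ and $z$,
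\begin{equation}\label{mertens}
\sum_{\substack{\ell\in\cP_k,\ \Delta<\ell\leq X\\ \loc_\ell z=0}}\frac1\ell\leq\frac\alpha p\lambda+O(\log\lambda).
\end{equation}
Fix a type $\tau$, and let $2b$ be the order of its centralizer in $\Gal(L/\Q)$. The primes of type $\tau$ have density $1/(2b)$. Each of them lies below $b$ degree one primes of $F_\tau$ that are inert in $L$. The homomorphism $\psi_{\tau,z}$ is killed by $\pi$, and it is nonzero by the proof of Lemma \ref{cheb}. Composing it with a suitable additive character gives a character $\Psi$ of order $p$. The conductor of $\Psi$ has norm $\ll m_0^{[F_\tau:\Q]}\leq\exp(O(\lambda^4))$.

Let $\omega$ be the quadratic character of $L/F_\tau$. If $\ell$ has type $\tau$ and occurs in \eqref{mertens}, then $z$ is locally trivial at $\ell$. So $\Psi=1$ and $\omega=-1$ at all $b$ of the primes just mentioned. The contribution of type $\tau$ is therefore at most
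$$\frac1b\sum_{\Nm\fl\leq X}\frac{1-\omega(\fl)}{2}\cdot\frac1p\sum_{j=0}^{p-1}\frac{\Psi^j(\fl)}{\Nm\fl}=\frac{\lambda}{2bp}+O(\log\lambda),$$
where $\fl$ runs over the primes not dividing the conductors. Here we applied (A4) to $\Psi^j$ and $\omega\Psi^j$ for $j\neq0$; their squares are nonprincipal because $p$ is odd. Summing over the types proves \eqref{mertens}.

Since $m_0\leq X^{1/2}$, (A2) and \eqref{mertens} show that each pair $(m_0,z)$ accounts for
$$\ll\frac X{m_0}(\log X)^{\alpha/p-1}\lambda^{O(1)}$$
values of $m$. By Lemma \ref{duality} there are $O(q^{\nu(m_0)})$ choices of $z$. Finally,
$$\sum_{m_0}\frac{q^{\nu(m_0)}}{m_0}\leq\prod_{\ell\leq\Delta}\Big(1+\frac q\ell\Big)\ll\lambda^{3q}.$$
So the total is $\ll X(\log X)^{\alpha/p-1}\lambda^{O(1)}$, which is acceptable.
\end{proof}

\begin{thm}\label{model}
Suppose that $\mu<\infty$. There is $c>0$ with the following property. For $m$ uniform in $\cN_k(X)$, the law of $\min\{k,e(m)\}$ is within $O((\log X)^{-c})$, in total variation, of a mixture of laws of variables
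$$\min\{k,\val B^++\val B^-\}.$$
Here $B^+$ and $B^-$ are independent shifted matrices whose sizes have opposite parity and are at least $c\log\log X$.
\end{thm}
\begin{proof}
By Lemma \ref{typical}, we may restrict to the pairs $(m_0,n)$ satisfying (i) and (ii). Each remaining $m$ arises from exactly $n!$ tuples in $\Omega(m_0,n)$. Replace each measure $\sigma/n!$ by $\overline\sigma/n!$. By Corollary \ref{invariance}, the total change is $O(X\Delta^{-\theta/2}\lambda\log X)$, which is smaller than $X$ divided by any power of $\log X$. Condition (iii) is invariant under $\mathcal H$. So Lemma \ref{typical} also allows us to discard the $\mathcal H$-cosets on which it fails.

What remains is a mixture of uniform measures on cosets satisfying (iii). Lift such a coset to a coset of $\Alt_n(\cO')\times\Alt_n(\cO')$ with its Haar measure. The two matrices are then independent. Apply Lemma \ref{schur} to each with $S=S^\ep(m_0)$, obtaining a set $J^\ep$ that is constant on the coset. Condition on the rows indexed by $J^\ep$. The Schur complement is then a shifted matrix $B^\ep$ of size
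$$n-\#J^\ep\geq n-\nu(m_0)-\nu(d^\ep)\geq\alpha\lambda/2-O(1).$$
An invertible alternating matrix has even size. So the size of $B^\ep$ has the parity of $\#S^\ep(m_0)+n$, which is that of $\rho^\ep(m)$ by \eqref{structure}. These two parities are opposite by Proposition \ref{index}(1). The theorem now follows from \eqref{lift}.
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{All conductors}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{index}(2), we have $c_k(m)\neq0$ whenever $e(m)<k-\mu$. By Theorem \ref{model}, the lower density of such $m$ is at least the infimum of
$$\mathbb P(\val B^++\val B^-<k-\mu)$$
over independent shifted matrices with sizes of opposite parity. For $k>\mu$, this infimum is at least $\delta(p)$ by Lemma \ref{prob}(2), and $\delta(p)\geq\delta(3)=0.612\ldots$ The infimum tends to $1$ as $k\to\infty$ by Lemma \ref{prob}(4).
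\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $i<k-\mu$. By Proposition \ref{index}(3), we have $\ind_k(m)=\mu+i$ exactly when $e(m)=i$. By Lemma \ref{prob}(1), the variable $\val B^++\val B^-$ of Theorem \ref{model} is a sum of independent geometric variables. Its generating function is a truncation of the product \eqref{series}. If both sizes are at least $n$, then the omitted variables all vanish with probability $1-O(q^{-n})$. We may take $n\gg\log\log X$, and this gives the asymptotic formula.

The sets $\cP_k$ and $\cP_{k+1}$ are defined by Frobenius conditions in $K(T_{k+1})$. If they differ, then $\cP_{k+1}$ has strictly smaller density, so $\cN_{k+1}$ has density zero in $\cN_k$ by (A1). For $m\in\cN_k\setminus\cN_{k+1}$ we have $c(m)=c_k(m)$.
\end{proof}

\subsection{Elliptic curves}

\begin{proof}[Proof of Corollary \ref{C}]
(1) Under these hypotheses the refined Kolyvagin conjecture is a theorem. It states that the least exponent of $p$-divisibility of a nonzero class $c(m)$ in its Selmer group is $t$; see \cite[Theorem B]{BCGS} together with \cite{BCS}, and \cite[\S1.1]{CS} for this formulation. Proposition \ref{index}(3) identifies that least exponent with $\mu$, so $\mu=t$. Since $p\geq5$, the $p$-adic representation is surjective, and so $\cP_{k+1}\neq\cP_k$ for every $k$. Theorem \ref{B} gives the result for $k>t$. For $k\leq t$, the classes $c(m)$ with $m\in\cN_k$ vanish outside the density zero set $\cN_{k+1}$.

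(2) It suffices to treat each $m>1$ with $c_1(m)\neq0$. For $d\mid m$, let $K(d)$ be the maximal subextension of $K[d]/K$ of exponent $p$, and let $u_d$ be the trace of $y_d$ to $K(d)$. By the hypothesis on the class number, $G=\Gal(K(m)/K)$ is the direct product of the groups of order $p$ generated by the $\sigma_\ell$ with $\ell\mid m$. In the torsion-free module $E(K(m))\otimes\Z_p$, put
$$u=\sum_{d\mid m}\Big(\prod_{\ell\mid d}\frac{-a_\ell}{p}\Big)u_{m/d}.$$
The trace relation gives $\sum_{i=0}^{p-1}\sigma_\ell^iu=0$ for each $\ell\mid m$.

Let $\chi$ have order $p$ and conductor $m$, so that each $\zeta_\ell=\chi(\sigma_\ell)$ differs from $1$. Then
$$\sum_{g\in G}\chi(g)\,gu_m=\sum_{g\in G}\chi(g)\,gu=\Big(\prod_{\ell\mid m}(\zeta_\ell-1)\Big)u',\qquad u'=\prod_{\ell\mid m}\Big(\sum_{i=0}^{p-1}\frac{\zeta_\ell^i-1}{\zeta_\ell-1}\sigma_\ell^i\Big)u.$$
Modulo the maximal ideal of $\Z_p[\mu_p]$, the operator defining $u'$ is $\prod_\ell\sum_{i<p}i\sigma_\ell^i$. This operator kills $u_{m/d}$ modulo $p$ when $d>1$. It sends $u_m$ to $P_m$ modulo $pE(K[m])$, provided the lifts $h$ in the definition of $P_m$ are chosen to fix $K(m)$. Since $c_1(m)\neq0$, we conclude that $u'\neq0$. So the twisted trace $\sum_g\chi(g)\,gy_m$ is not torsion. By the Gross--Zagier formula for ring class characters \cite[Theorem 1.1]{CST}, $L'(E/K,\chi,1)$ is a nonzero multiple of its N\'eron--Tate height.
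\end{proof}

\subsection{A fixed number of prime factors}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $i\geq1$, and let $k$ be large in terms of $i$ and $r$. Choose $(\ell_1,\dots,\ell_r)$ uniformly in $\Omega(1,r)$, and put $m=\ell_1\cdots\ell_r$. By (A1), the tuples containing a small or repeated prime have proportion $o(1)$ as $X\to\infty$. So it suffices to study this random $m$. Again by (A1), Frobenius conditions on the different $\ell_j$ in a fixed number field are asymptotically independent.

Fix a sign $\ep$ and put $s=\min\{r,r^\ep\}$, so that $r^\ep-s\in\{0,1\}$. The group $\Sel^\ep(1)$ is the $\pi^k$-torsion in the $\ep$-part of the $\wp^\infty$-Selmer group of $A/K$. It therefore contains a free $R$-module $V$ of rank $r^\ep$, with quotient of length at most a constant $C$ independent of $k$. For large $k$, \eqref{structure} shows that $\rho^\ep(1)\equiv r^\ep\pmod2$.

For $j\leq s$, the common kernel of $\loc_{\ell_1},\dots,\loc_{\ell_{j-1}}$ on $V$ contains a class $z$ with $\pi^{k-1}z\neq0$. For each type, the values at $z$ of the forms in Lemma \ref{cheb} make up a subgroup of $R$ that contains a unit. So $\loc_{\ell_j}z\in p^iR$ with conditional probability at most $p^{-i}+o(1)$. Outside an event of probability $rp^{-i}+o(1)$, the image of $V$ under $(\loc_{\ell_j})_{j\leq s}$ thus has length at least $s(k-ie_0)$.

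Assume that this holds, and put $m'=\ell_1\cdots\ell_s$. By global reciprocity, the image of $\Sel^\ep(m')$ under $(\partial_{\ell_j})_{j\leq s}$ is orthogonal to the image of $V$. So it has length at most $sie_0$. The kernel of this map is the kernel of $(\loc_{\ell_j})_{j\leq s}$ on $\Sel^\ep(1)$. Therefore
$$\lg\Sel^\ep(m')\leq(r^\ep-s)k+C+2sie_0.$$
Since $\rho^\ep(m')\equiv r^\ep-s\pmod 2$, we obtain $e^\ep(m')\leq C+rie_0$.

If $s=r$, then $m'=m$. If $s<r$, then $s=r^\ep$ and $\#S^\ep(m')$ is even. By Corollary \ref{invariance}, the law of $M^\ep(m)$ is within $o(1)$ of a law invariant under translation of the block indexed by $U=\{s+1,\dots,r\}$ by $\Alt_{r-s}(R')$. Apply Lemma \ref{prob}(3) with $S=S^\ep(m')$, together with \eqref{lift}. In either case we get $e^\ep(m)\leq C+2rie_0$, outside a further event of probability at most $rp^{-i}+o(1)$.

Now combine the two signs. If $k$ is large and exceeds $\mu+2C+4rie_0$, Proposition \ref{index}(2) shows that $c_k(m)\neq0$ with probability at least $1-4rp^{-i}-o(1)$. Letting $i\to\infty$ proves the limit formula. The last assertion follows because, by (A1), $\cN_k$ contains a proportion $\alpha^r$ of the squarefree integers with $r$ prime factors.
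\end{proof}

\end{document}
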